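\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{introques}{Question}
\newtheorem{introthm}[introques]{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Ex}[thm]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\comod}{comod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\uaut}{\underline{\rm aut}}

\title[A Torelli theorem for Manin's universal quantum groups]{A Torelli theorem for Manin's universal quantum groups\\ and the classification of their twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

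\begin{document}

\begin{abstract}
We prove that a Koszul Artin--Schelter regular algebra is determined up to isomorphism by its universal quantum group in the sense of Manin. We classify the monoidal equivalences, Hopf automorphisms and 2-cocycles of these quantum groups, and we determine which of their 2-cocycle twists are Zhang twists. In characteristic zero, we show that two quantum polynomial rings are Zhang twists of each other if and only if the degree zero parts of their universal quantum groups are isomorphic Hopf algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Manin \cite{Man} attached to a quadratic algebra $A$ a Hopf algebra $\uaut(A)$ through which every graded Hopf coaction on $A$ factors. Suppose that $A$ is Koszul and Artin--Schelter regular \cite{AS}. Raedschelders and Van den Bergh \cite{RV} proved that the monoidal category of $\uaut(A)$-comodules then depends only on the global dimension of $A$. This category therefore cannot distinguish a polynomial ring from a Sklyanin algebra.

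Huang, Nguyen, Ure, Vashaw, Veerapen and Wang \cite{H1} compared two ways of deforming $\uaut(A)$: Zhang twists \cite{ATV2,Zha} and 2-cocycle twists \cite{Doi}. They showed that twisting $A$ by a graded automorphism induces a deformation of $\uaut(A)$ of both kinds at once. They also asked when a 2-cocycle twist of a Hopf algebra is a Zhang twist \cite[Question 1]{H1}. In \cite{H2}, they showed that Koszul Artin--Schelter regular algebras with the same Hilbert series are 2-cocycle twists of each other. General twisting systems were treated in \cite{H3}. These results start from algebras and produce equivalences or twists of quantum groups. Here we go in the opposite direction.

\begin{introques}\label{q}
How much of $A$ can be recovered from the Hopf algebra $\uaut(A)$? What are all the 2-cocycle twists of $\uaut(A)$, and which of them are Zhang twists?
\end{introques}

We answer these questions for all Koszul Artin--Schelter regular algebras. Throughout, \emph{regular} means Koszul and Artin--Schelter regular of global dimension $d\ge2$. We impose no growth condition. The quantum determinant of $\uaut(A)$ is denoted by $\delta$.

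\begin{introthm}[Theorem \ref{thm:equiv} and Corollary \ref{cor:torelli}]\label{A}
Let $A$ and $B$ be regular algebras.
\begin{enumerate}
\item The Hopf algebras $\uaut(A)$ and $\uaut(B)$ are isomorphic if and only if $A\cong B$ as graded algebras.
\item Up to conjugation by a power of $\delta$, the equivalence of Raedschelders and Van den Bergh is the only monoidal equivalence between their comodule categories.
\item The group of Hopf automorphisms of $\uaut(A)$ is $\ZZ\times(\Aut_{\rm gr}(A)/\kk^\times)$.
\end{enumerate}
\end{introthm}

This leads to a classification of all 2-cocycles. The surjectivity in the next theorem is due to \cite{RV,H2}. The injectivity and the last assertion are new.

\begin{introthm}[Theorem \ref{thm:cocycles}]\label{B}
Let $A$ be regular and $H=\uaut(A)$. The map $\sigma\mapsto A_\sigma$ is a bijection from cohomology classes of 2-cocycles on $H$ to isomorphism classes of regular algebras with the same Hilbert series as $A$. Two twists $H^\sigma$ and $H^\tau$ are isomorphic Hopf algebras if and only if $\sigma$ and $\tau$ are cohomologous.
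\end{introthm}

Next we answer the question of \cite{H1} for these Hopf algebras. The twisting pairs introduced there account for every coincidence between the two kinds of twists, even up to abstract isomorphism.

\begin{introthm}[Theorem \ref{thm:zhang}]\label{C}
Let $A$ be regular and let $\sigma$ be a 2-cocycle on $H=\uaut(A)$. Then $H^\sigma$ is isomorphic to a Zhang twist of $H$ by a graded Hopf automorphism if and only if $\sigma$ is cohomologous to the 2-cocycle of a twisting pair. This happens if and only if $A_\sigma$ is a Zhang twist of $A$ by a graded automorphism.
\end{introthm}

The Hopf algebra $\uaut(A)$ is $\ZZ$-graded. Its degree zero part $\uaut(A)_0$ is a Hopf subalgebra, which plays the role of ${\rm PGL}_d$. We call it the \emph{projective quantum group} of $A$. It does not change under a Zhang twist, and our last result shows that it is a complete invariant. By a \emph{quantum polynomial ring} we mean a regular algebra with Hilbert series $(1-t)^{-d}$.

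\begin{introthm}[Theorem \ref{thm:proj}]\label{D}
Let $A$ and $B$ be quantum polynomial rings in characteristic zero. Then $\uaut(A)_0\cong\uaut(B)_0$ as Hopf algebras if and only if $B$ is a Zhang twist of $A$ by a twisting system. Equivalently, $A$ and $B$ have equivalent graded module categories.
\end{introthm}

For quantum polynomial rings in characteristic zero we obtain the following dictionary. Its last row is due to \cite{RV}.
\begin{center}
\begin{tabular}{c||c}
invariant & determines exactly\\ \hline\hline
the Hopf algebra $\uaut(A)$ & the graded algebra $A$\\ \hline
the Hopf algebra $\uaut(A)_0$ & the graded module category of $A$\\ \hline
the monoidal category $\comod(\uaut(A))$ & the global dimension of $A$
\end{tabular}
\end{center}

The difficulty in Theorem \ref{A} is that an abstract equivalence need not preserve the defining comodule $A_1$. Dimensions are of no help, because they are not preserved either. Our main input is the description of the simple comodules in \cite{RV}, where they are labelled by words. An equivalence transports the concatenation of words to a second product on the same set. We show that the two products agree by a length argument, in the spirit of Nielsen's method for free groups. Theorem \ref{D} uses a different idea. We recognize the comodule algebra $\End(A_1)$ inside $\comod(\uaut(A)_0)$, and we rebuild the $\ZZ$-algebra of $A$ one degree at a time by passing to centralizers.

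The closest earlier results concern other quantum groups. Bichon \cite{Bic} solved the isomorphism problem for the quantum group of a bilinear form, and Aubriot \cite{Aub} classified its Galois objects. Neshveyev and Tuset \cite{NT} determined the autoequivalences of the representation category of $U_q(\mathfrak g)$.

Our results do not decide whether quantum polynomial rings are noetherian or domains, a problem placed in the context of twisting in \cite{H2}. We also do not know whether Theorem \ref{D} holds for all regular algebras or in positive characteristic.

\section{Comodules over Manin's universal quantum groups}

Throughout the paper, $\kk$ is an algebraically closed field. Comodules are finite-dimensional right comodules, and graded algebras are treated one degree at a time. Functors are $\kk$-linear and monoidal functors are strong. We often omit the symbol $\otimes$ between comodules.

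In this section we recall the results of \cite{RV} and derive the three lemmas on which the later proofs rest.

\subsection{Preliminaries on regular algebras and their comodules}

Let $A=T(V)/(R)$ be a Koszul algebra. Put $R_0=\kk$, $R_1=V$ and
\[
R_a=\bigcap_{i+j=a-2}V^{\otimes i}\otimes R\otimes V^{\otimes j}\qquad(a\ge2).
\]
By \cite{Smi}, $A$ is Artin--Schelter regular of dimension $d$ if and only if $R_{d+1}=0$, $\dim R_d=1$, and a generator of $R_d$ is a nondegenerate tensor in $R_a\otimes R_{d-a}$ for every $a$. Assume from now on that $A$ is regular of dimension $d$.

Let $H=\uaut(A)$ be the universal Hopf algebra coacting on $A$ from the right, and put $\C=\C_A=\comod(H)$. Fix a basis $e_j$ of $V$ and write the coaction as $e_j\mapsto\sum_i e_i\otimes u_{ij}$. The entries of the matrix $u=(u_{ij})$ generate $H$ as a Hopf algebra. Each $R_a$ is a comodule. We write $\delta$ both for $R_d$ and for the corresponding grouplike element.

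By \cite[\S2.1]{H1}, $H=\bigoplus_{n\in\ZZ}H_n$ is a graded algebra with $u_{ij}\in H_1$. Each $H_n$ is a subcoalgebra, and $S(H_n)\subseteq H_{-n}$. Hence $\C=\bigoplus_n\C_n$, where $\C_n=\comod(H_n)$.

Let $\Lambda$ be the monoid freely generated by $r_1,\dots,r_{d-1}$ and an invertible element $\delta$. Put $r_0=1$ and $r_d=\delta$. Every $\lambda\in\Lambda$ has a unique expression
\[
\lambda=\delta^{j_0}r_{a_1}\delta^{j_1}\cdots r_{a_k}\delta^{j_k},\qquad 0<a_i<d.
\]
Its \emph{length} is $\ell(\lambda)=k$ and its \emph{degree} is $|\lambda|=\sum a_i+d\sum j_i$. Let $M(\lambda)\in\C_{|\lambda|}$ be the corresponding tensor product of the comodules $R_a$ and $\delta^{\pm1}$. Give $\Lambda$ the left and right invariant partial order generated by
\begin{equation}\label{eq:order}
r_{a+b}<r_ar_b\quad(a+b\le d),\qquad\qquad r_{a+b-d}<r_a\delta^{-1}r_b\quad(a+b\ge d),
\end{equation}
where $0<a,b<d$. Note that $\mu<\lambda$ implies $\ell(\mu)<\ell(\lambda)$.

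The relations \eqref{eq:order} are realized by comodule maps. Let $\phi_{a,b}\colon R_{a+b}\to R_aR_b$ be the inclusion. The map $\kk\to R_aR_{d-a}\delta^{-1}$ obtained from $\phi_{a,d-a}$ is a coevaluation, so $R_a^*\cong R_{d-a}\delta^{-1}$. For $a+b\ge d$, let
\[
\theta_{a,b}\colon R_a\delta^{-1}R_b\longrightarrow R_a\delta^{-1}R_{d-a}R_{a+b-d}\longrightarrow R_{a+b-d}
\]
be the inclusion of $R_b$ followed by evaluation. This map is nonzero. A map of the form $\id\otimes\phi_{a,b}\otimes\id$ between comodules $M(\lambda)$ is called \emph{raising}. A map of the form $\id\otimes\theta_{a,b}\otimes\id$ is called \emph{lowering}.

Let $\Delta(\lambda)\subseteq M(\lambda)$ be the common kernel of the lowering maps with source $M(\lambda)$. Let $\nabla(\lambda)$ be the quotient of $M(\lambda)$ by the images of the raising maps with target $M(\lambda)$.

\begin{thm}[{\cite[\S1.2 and Theorem 7.2.3]{RV}}]\label{thm:RV}
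With the notation above, the following hold.
\begin{enumerate}
\item[(\textbf{R1})] Every morphism $M(\lambda)\to M(\mu)$ is a linear combination of composites in which lowering maps are followed by raising maps.
\item[(\textbf{R2})] The coalgebra $H$ is quasi-hereditary, with standard comodules $\Delta(\lambda)$ and costandard comodules $\nabla(\lambda)$. In particular, the simple comodules $L(\lambda)$ are indexed by $\Lambda$. The top of $\Delta(\lambda)$ and the socle of $\nabla(\lambda)$ equal $L(\lambda)$, and all their other composition factors are of the form $L(\mu)$ with $\mu<\lambda$. Any comodule with top $L(\lambda)$ whose other composition factors are of this form is a quotient of $\Delta(\lambda)$.
\item[(\textbf{R3})] Let $\mathcal T$ consist of the direct summands of finite sums of comodules $M(\lambda)$. The natural functor $K^b(\mathcal T)\to D^b(\C)$ is a monoidal equivalence.
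\item[(\textbf{R4})] If $B$ is regular of dimension $d$, there is a monoidal equivalence $T_B\colon\C_A\to\C_B$ that preserves the comodules $M(\lambda)$ and the raising maps. Thus $T_B(A)\cong B$, and $T_B$ preserves the labels of the simple comodules.
\end{enumerate}
\end{thm}

Tensoring with $\delta^{\pm1}$ on either side multiplies labels by $\delta^{\pm1}$. If $\ell(\lambda)\le1$, then $M(\lambda)=L(\lambda)$.

\subsection{Tensor products of simple comodules}

\begin{lemma}\label{lem:lead}
Let $\lambda=\lambda_1\cdots\lambda_k$. In both $M(\lambda)$ and $L(\lambda_1)\otimes\cdots\otimes L(\lambda_k)$, the simple comodule $L(\lambda)$ occurs exactly once. All other composition factors are of the form $L(\mu)$ with $\mu<\lambda$.
\end{lemma}

\begin{proof}
The kernel of $M(\lambda)\to\nabla(\lambda)$ is a sum of images of comodules $M(\mu)$ with $\mu<\lambda$. The claim for $M(\lambda)$ follows from (\textbf{R2}) by induction on the length.

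The comodule $M(\lambda)=M(\lambda_1)\cdots M(\lambda_k)$ is filtered by products $L(\mu_1)\cdots L(\mu_k)$ with $\mu_i\le\lambda_i$. The product $L(\lambda_1)\cdots L(\lambda_k)$ occurs once among them. Every other product is a subquotient of some $M(\mu)$ with $\mu<\lambda$, so it does not involve $L(\lambda)$.
\end{proof}

Up to powers of $\delta$ on either side, the next lemma covers all words of length two.

\begin{lemma}\label{lem:two}
Let $\lambda=r_a\delta^jr_b$ with $0<a,b<d$.
\begin{enumerate}
\item If $j=0$ and $a+b\le d$, then $M(\lambda)=\Delta(\lambda)$. Its only proper nonzero subcomodule is $R_{a+b}$, and the quotient is $L(\lambda)$.
\item If $j=-1$ and $a+b\ge d$, then the only proper nonzero subcomodule of $M(\lambda)$ is $\Delta(\lambda)=L(\lambda)$. The quotient is $R_{a+b-d}$.
\item In all other cases $M(\lambda)=L(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
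In cases (1) and (3) there is no lowering map out of $M(\lambda)$, so $M(\lambda)=\Delta(\lambda)$. Its quotient $\nabla(\lambda)$ then has $L(\lambda)$ as both top and socle. Since $L(\lambda)$ occurs only once, $\nabla(\lambda)=L(\lambda)$. In case (3) we also have $\nabla(\lambda)=M(\lambda)$. In case (1) we have $\nabla(\lambda)=M(\lambda)/R_{a+b}$, so $M(\lambda)$ has two composition factors and a simple top. This proves (1) and (3).

In case (2) there is no raising map into $M(\lambda)$, so $M(\lambda)=\nabla(\lambda)$ has simple socle. The same argument with tops and socles exchanged shows that $\Delta(\lambda)=\ker\theta_{a,b}$ is simple.
\end{proof}

\subsection{Extending isomorphisms from degree one}

An exact monoidal functor on $\C$ is determined by its effect on the pair $R\subseteq V\otimes V$. We prove this in a form that also applies to twisting systems.

\begin{lemma}\label{lem:extend}
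Let $F$ and $F'$ be exact monoidal functors from $\C$ to the comodule category of a Hopf algebra. For $n\in\ZZ$, let $g_n\colon F(V)\to F'(V)$ be isomorphisms such that $(g_n\otimes g_{n+1})(F(R))=F'(R)$.
\begin{enumerate}
\item The restrictions of $F$ and $F'$ to $\C_0$ are monoidally isomorphic.
\item If all the $g_n$ are equal, then $F$ and $F'$ are monoidally isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct natural isomorphisms $\eta_n\colon F\to F'$ such that
\begin{equation}\label{eq:eta}
\eta_{n,X\otimes Y}=\eta_{n,X}\otimes\eta_{n+m,Y}\qquad(X\in\C_m,\ Y\in\C).
\end{equation}
Exact functors preserve intersections. Hence $g_n\otimes\cdots\otimes g_{n+a-1}$ restricts to an isomorphism $\eta_{n,R_a}\colon F(R_a)\to F'(R_a)$. Define $\eta_{n,\delta^{-1}}$ by requiring that $\eta_{n-d,\delta}\otimes\eta_{n,\delta^{-1}}$ be the identity of the unit object. Then \eqref{eq:eta} defines $\eta_n$ on every $M(\lambda)$.

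These maps commute with the $\phi_{a,b}$ by construction. In particular, they respect the coevaluations $\kk\to R_aR_{d-a}\delta^{-1}$. An evaluation is determined by its coevaluation, so they respect the evaluations as well. They therefore commute with the $\theta_{a,b}$. By (\textbf{R1}), they define natural isomorphisms on $\mathcal T$.

By (\textbf{R3}), each $X\in\C$ is isomorphic in $D^b(\C)$ to a bounded complex $T_X$ over $\mathcal T$. Morphisms $X\to Y$ correspond to homotopy classes of chain maps $T_X\to T_Y$. Since $F(X)=H^0(F(T_X))$, and likewise for $F'$, the formula $\eta_{n,X}=H^0(\eta_{n,T_X})$ defines a natural isomorphism on $\C$. Equation \eqref{eq:eta} holds because $T_X\otimes T_Y$ represents $X\otimes Y$.

The restriction of $\eta_0$ to $\C_0$ is monoidal by \eqref{eq:eta}. If the $g_n$ are all equal, then so are the $\eta_n$, and $\eta_0$ is monoidal on all of $\C$.
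\end{proof}

\section{The Torelli theorem}

In this section $A=T(V)/(R)$ and $B=T(V')/(R')$ are regular algebras of dimensions $d$ and $d'$. Objects attached to $B$ carry a prime. We first show that the Grothendieck ring, with its basis of simple comodules, determines the multiplication of $\Lambda$. We then locate $V$ inside $\C_A$.

\subsection{Homomorphisms of Grothendieck rings}

\begin{proposition}\label{prop:monoid}
Let $f\colon\Lambda\to\Lambda'$ be an injective map. Suppose that $[L(\lambda)]\mapsto[L'(f(\lambda))]$ defines a ring homomorphism $K_0(\C_A)\to K_0(\C_B)$. Then $f$ is a homomorphism of monoids.
\end{proposition}

\begin{proof}
Put $n(\lambda)=\ell(f(\lambda))$. Apply Lemma \ref{lem:lead} in $\C_B$. It shows that every composition factor $L(\nu)$ of $L(\lambda)\otimes L(\mu)$ satisfies $n(\nu)\le n(\lambda)+n(\mu)$, with equality for exactly one $\nu$. Denote this $\nu$ by $\lambda*\mu$. Then
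\[
f(\lambda*\mu)=f(\lambda)f(\mu).
\]
Since $f$ is injective, the product $*$ is associative. We must show that it is the usual product of $\Lambda$.

The two products agree when one factor is a power of $\delta$, because the tensor product is then simple. Since $f(\delta)f(\delta^{-1})=f(1)=1$, we have $n(\delta)=0$. For $0<a<d$ we have $n(r_a)>0$. Indeed, otherwise $L'(f(r_a))$ would be invertible and $R_aR_{d-a}$ would be simple, contrary to Lemma \ref{lem:two}.

We claim that
\begin{equation}\label{eq:strict}
n(r_{a+b})<n(r_a)+n(r_b)\qquad(0<a,b<d,\ a+b\le d).
\end{equation}
The weak inequality holds because $R_{a+b}$ is a composition factor of $R_aR_b$. Suppose that equality occurs, and choose such a pair $(a,b)$ with $c=a+b$ maximal. Then $c<d$, since $n(r_d)=0$. The comodule $R_c$ is a composition factor of both $R_aR_b$ and $R_bR_a$, so
\[
r_a*r_b=r_c=r_b*r_a.
\]
By associativity,
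\[
r_a*r_c=r_a*r_b*r_a=r_c*r_a.
\]
This element labels a common composition factor of $R_aR_c$ and $R_cR_a$. The words $r_ar_c$ and $r_cr_a$ are different. By Lemma \ref{lem:two}, we must therefore have $a+c\le d$ and $r_a*r_c=r_{a+c}$. Thus equality also occurs for the pair $(a,c)$. This contradicts the maximality of $c$ and proves \eqref{eq:strict}.

Now put $t_a=r_{d-a}\delta^{-1}$ for $0<a\le d$. Let $0<a,b<d$. By Lemma \ref{lem:two}, the composition factors of $L(t_a)L(t_b)$ are $L(t_at_b)$ and, when $a+b\le d$, also $L(t_{a+b})$. The preceding argument therefore applies to the $t_a$ in place of the $r_a$. Since $n(t_a)=n(r_{d-a})$, it gives
\begin{equation}\label{eq:strict2}
n(r_{a+b-d})<n(r_a)+n(r_b)\qquad(0<a,b<d,\ a+b\ge d).
\end{equation}

For $\lambda=\delta^{j_0}r_{a_1}\cdots r_{a_k}\delta^{j_k}$, put $N(\lambda)=\sum_in(r_{a_i})$. By \eqref{eq:strict} and \eqref{eq:strict2}, $\nu<\lambda$ implies $N(\nu)<N(\lambda)$. Apply Lemma \ref{lem:lead} in $\C_B$ to the image of $[M(\lambda)]$. Every composition factor $L(\nu)$ of $M(\lambda)$ satisfies $n(\nu)\le N(\lambda)$, and equality holds for
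\[
\nu_0=\delta^{j_0}*r_{a_1}*\cdots*r_{a_k}*\delta^{j_k}.
\]
In particular, $n(\nu)\le N(\nu)$ for every $\nu\in\Lambda$. We have $\nu_0\le\lambda$ by Lemma \ref{lem:lead}. If $\nu_0<\lambda$, then
\[
N(\lambda)=n(\nu_0)\le N(\nu_0)<N(\lambda),
\]
which is impossible. So every word is the $*$-product of its letters, and the two products agree.
\end{proof}

Call an element of a monoid \emph{irreducible} if it is neither a unit nor a product of two non-units. Call two elements \emph{associated} if they differ by units on the left and on the right. The irreducible elements of $\Lambda$ are the words of length one. They fall into $d-1$ classes of associated elements.

\subsection{Monoidal equivalences and Hopf algebra isomorphisms}

Let $\mathsf c$ denote the monoidal autoequivalence $X\mapsto\delta X\delta^{-1}$.

\begin{thm}\label{thm:equiv}
Let $\Phi\colon\C_A\to\C_B$ be a monoidal equivalence. Then $d=d'$, and $\Phi$ is monoidally isomorphic to $\mathsf c^{\,i}\circ T_B$ for a unique $i\in\ZZ$. In particular, the group of isomorphism classes of monoidal autoequivalences of $\C_A$ is infinite cyclic, generated by $\mathsf c$.
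\end{thm}

\begin{proof}
By Proposition \ref{prop:monoid}, $\Phi$ induces an isomorphism of monoids $\Lambda\to\Lambda'$. It preserves units and irreducible elements. Counting classes of irreducible elements gives $d=d'$. Moreover,
\[
\Phi(R_a)\cong\delta^{i_a}R'_{\pi(a)}\delta^{j_a}\qquad(0<a<d)
\]
for some integers $i_a,j_a$ and some permutation $\pi$ of $\{1,\dots,d-1\}$.

For $0<a<d$, the inclusion $R_{a+1}\subseteq R_1R_a$ shows that $\Phi(R_{a+1})$ is a subcomodule of
\[
\delta^{i_1}R'_{\pi(1)}\,\delta^{j_1+i_a}\,R'_{\pi(a)}\delta^{j_a}.
\]
This subcomodule is simple, and its label has length at most one. By Lemma \ref{lem:two}, this forces
\[
j_1+i_a=0\qquad\text{and}\qquad\Phi(R_{a+1})\cong\delta^{i_1}R'_{\pi(1)+\pi(a)}\delta^{j_a}.
\]
Hence $\pi(a+1)=\pi(1)+\pi(a)$ for $a\le d-2$. It follows that $\pi(d-1)=(d-1)\pi(1)$, so $\pi(1)=1$. Taking $a=1$ gives $j_1=-i_1$.

With $i=i_1$, we obtain an isomorphism $g\colon\Phi(V)\to\delta^iV'\delta^{-i}=\mathsf c^{\,i}T_B(V)$. By Lemma \ref{lem:two}, $R$ is the only proper nonzero subcomodule of $V\otimes V$. Therefore $g\otimes g$ maps $\Phi(R)$ onto $\mathsf c^{\,i}T_B(R)$. Lemma \ref{lem:extend}(2) now gives $\Phi\cong\mathsf c^{\,i}\circ T_B$. The integer $i$ is unique because the words $\delta^ir_1\delta^{-i}$ are distinct.
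\end{proof}

By \cite{Sch}, the last assertion says that the group of bi-Galois objects of $H$ is $\ZZ$.

Let $\kappa$ be the Hopf automorphism $h\mapsto\delta h\delta^{-1}$ of $H$. For $g\in\Aut_{\rm gr}(A)$, let $\gamma_g$ be the Hopf automorphism with $\gamma_g(u)=g^{-1}ug$. It is the composite of the two winding automorphisms in the twisting pair attached to $g$ in \cite[\S2.2]{H1}. In particular, $\gamma_g$ fixes $\delta$ and acts trivially on isomorphism classes of comodules.

\begin{Cor}\label{cor:torelli}
If $\uaut(A)\cong\uaut(B)$ as Hopf algebras, then $A\cong B$ as graded algebras. The map $(i,g)\mapsto\kappa^i\gamma_g$ induces an isomorphism from $\ZZ\times(\Aut_{\rm gr}(A)/\kk^\times)$ onto the group of Hopf automorphisms of $\uaut(A)$.
\end{Cor}

\begin{proof}
A Hopf algebra isomorphism $\psi$ induces a monoidal equivalence $\Phi$ that does not change the underlying vector spaces. The proof of Theorem \ref{thm:equiv} then provides an integer $i$ and a linear isomorphism $g\colon V\to V'$ such that
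\[
\psi(u)=\delta^i\,g^{-1}u'g\,\delta^{-i}\qquad\text{and}\qquad(g\otimes g)(R)=R'.
\]
The second equation says that $g$ extends to an isomorphism $A\to B$.

When $B=A$, the first equation says that $\psi=\kappa^i\gamma_g$, since $u$ generates $H$. The automorphisms $\kappa$ and $\gamma_g$ commute. If $\kappa^i\gamma_g=\id$, then $i=0$ by Theorem \ref{thm:equiv}. In that case $g$ is an endomorphism of the simple comodule $V$, so it is a scalar.
\end{proof}

\section{Zhang twists vs.\ 2-cocycle twists of Manin's universal quantum groups}

In this section we classify the 2-cocycles on $H=\uaut(A)$, where $A$ is regular of dimension $d$. We then compare the resulting twists with Zhang twists.

\subsection{The classification of 2-cocycles}

A \emph{fiber functor} is an exact faithful monoidal functor from $\C$ to finite-dimensional vector spaces. We use the following standard facts \cite{Doi,Sch}. A 2-cocycle $\sigma$ on $H$ gives a monoidal equivalence $\C\to\comod(H^\sigma)$, and hence a fiber functor $F_\sigma$. This functor preserves dimensions, and Tannakian reconstruction applied to it returns $H^\sigma$. Two cocycles are cohomologous exactly when their fiber functors are monoidally isomorphic. We write $A_\sigma=F_\sigma(A)$ for the twisted algebra.

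\begin{thm}\label{thm:cocycles}
The following hold.
\begin{enumerate}
\item The map $F\mapsto F(A)$ is a bijection from isomorphism classes of fiber functors on $\C$ to isomorphism classes of regular algebras of dimension $d$. The Hopf algebra reconstructed from $F$ is $\uaut(F(A))$.
\item The map $\sigma\mapsto A_\sigma$ is a bijection from cohomology classes of 2-cocycles on $H$ to isomorphism classes of regular algebras with the same Hilbert series as $A$.
\item The Hopf algebras $H^\sigma$ and $H^\tau$ are isomorphic if and only if $\sigma$ and $\tau$ are cohomologous.
\end{enumerate}
\end{thm}

\begin{proof}
(1): The Koszul complex of $A$ is a complex of comodules. Applying $F$ gives a linear free resolution of the trivial $F(A)$-module, with terms $F(A)\otimes F(R_a)$. So $F(A)$ is Koszul. Since $F$ preserves invertible objects and dualities, $F(A)$ is regular of dimension $d$.

Let $B$ be regular of dimension $d$, and let $F_B$ be $T_B$ followed by the forgetful functor of $\C_B$. Then $F_B(A)\cong B$, and $F_B$ reconstructs $\uaut(B)$. If $F(A)\cong B$, then $F\cong F_B$ by Lemma \ref{lem:extend}(2). This proves (1).

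(2): The map is injective by (1). It is surjective because every regular algebra with the Hilbert series of $A$ is isomorphic to some $A_\sigma$ \cite{H2}.

(3): By (1), we have $H^\sigma\cong\uaut(A_\sigma)$ and $H^\tau\cong\uaut(A_\tau)$. By Corollary \ref{cor:torelli}, these are isomorphic if and only if $A_\sigma\cong A_\tau$. Now apply (2).
\end{proof}

\subsection{The twists that are of both kinds}

Let $\varphi$ be a graded Hopf automorphism of $H$. The Zhang twist $H^\varphi$ is the coalgebra $H$ with the product $x\cdot_\varphi y=x\,\varphi^{|x|}(y)$. It is again a Hopf algebra \cite[\S1.2]{H1}.

By \cite[\S2.2]{H1}, every twisting pair of $H$ comes from some $g\in\Aut_{\rm gr}(A)$. The 2-cocycle $\sigma_g$ of this pair satisfies
\begin{equation}\label{eq:pair}
H^{\sigma_g}\cong H^{\gamma_g}\cong\uaut(A^g).
\end{equation}
Corollary \ref{cor:torelli} shows that $H$ has further graded automorphisms. We prove that they give no further 2-cocycle twists.

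\begin{proposition}\label{prop:kappa}
Let $\varphi=\kappa^i\gamma_g$. Suppose that $\comod(H^\varphi)$ is monoidally equivalent to $\C$. Then either $i=0$, or $(d,i)=(2,-1)$ and $H^\varphi\cong H^{\gamma_g^{-1}}$.
\end{proposition}

\begin{proof}
The Hopf algebras $H^\varphi$ and $H$ have the same simple comodules. For $X\in\C_m$, the tensor product of $X$ and $Y$ over $H^\varphi$ is isomorphic to the $H$-comodule $X\delta^{im}Y\delta^{-im}$. Hence
\[
[L(\lambda)]\longmapsto[L(\lambda\delta^{i|\lambda|})]
\]
is a ring homomorphism $K_0(\comod(H^\varphi))\to K_0(\C)$. It multiplies degrees by $1+id$, which is nonzero. It is therefore injective on labels. Its image on labels is the submonoid $\Lambda^{(N)}$ of words whose degree is divisible by $N=|1+id|$.

Compose this homomorphism with the one induced by the given equivalence. Proposition \ref{prop:monoid} then shows that $\Lambda\cong\Lambda^{(N)}$ as monoids.

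Since $N$ is prime to $d$, the units of $\Lambda^{(N)}$ are the powers of $\delta^N$. For each $0<a<d$ and each $0\le j<N$, there is a $j'$ such that $\delta^jr_a\delta^{j'}\in\Lambda^{(N)}$. These $N(d-1)$ elements are irreducible and pairwise non-associated in $\Lambda^{(N)}$. As $\Lambda$ has only $d-1$ classes of irreducible elements, $N=1$. Thus $i=0$ or $(d,i)=(2,-1)$.

In the second case, put $p(x)=x\delta^{-|x|}$ for homogeneous $x$. This is a coalgebra automorphism of $H$ that reverses degrees. We have
\[
p(x\cdot_\varphi y)=x\delta^{-|x|}\,\gamma_g^{|x|}(y)\,\delta^{-|y|}=p(x)\cdot_{\gamma_g^{-1}}p(y).
\]
So $p$ is an isomorphism $H^\varphi\to H^{\gamma_g^{-1}}$.
\end{proof}

\begin{thm}\label{thm:zhang}
For a 2-cocycle $\sigma$ on $H$, the following are equivalent.
\begin{enumerate}
\item $H^\sigma\cong H^\varphi$ as Hopf algebras, for some graded Hopf automorphism $\varphi$ of $H$.
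\item $A_\sigma\cong A^g$ as graded algebras, for some $g\in\Aut_{\rm gr}(A)$.
\item $\sigma$ is cohomologous to the 2-cocycle of a twisting pair of $H$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Then $\comod(H^\varphi)$ is monoidally equivalent to $\C$. By Corollary \ref{cor:torelli} and Proposition \ref{prop:kappa}, we have $H^\varphi\cong H^{\gamma_g}$ for some $g$. Theorem \ref{thm:cocycles}(1) and \eqref{eq:pair} give $\uaut(A_\sigma)\cong\uaut(A^g)$. Now (2) follows from Corollary \ref{cor:torelli}.

Assume (2). Then $H^\sigma\cong\uaut(A^g)\cong H^{\sigma_g}$, and (3) follows from Theorem \ref{thm:cocycles}(3). Finally, (3) implies (1) by \eqref{eq:pair}.
\end{proof}

\begin{Ex}
Let $A=\kk[x,y,z]$. By Theorem \ref{thm:cocycles}, the cohomology classes of 2-cocycles on $\uaut(A)$ correspond to the three-dimensional regular algebras on three generators studied in \cite{ATV1}. Every Zhang twist of $A$ has point scheme $\mathbb P^2$. By Theorem \ref{thm:zhang}, the twist of $\uaut(A)$ attached to a Sklyanin algebra with elliptic point scheme is not isomorphic to any Zhang twist of $\uaut(A)$ by a graded Hopf automorphism.
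\end{Ex}

\section{Projective quantum groups and graded module categories}

In this section $\kk$ has characteristic zero, and $A=T(V)/(R)$ is a quantum polynomial ring of dimension $d$. Thus $\dim R_a=\binom da$. We first describe the smallest comodules of the projective quantum group $H_0$. We then use them to recover $A$ up to Zhang twist.

\subsection{The smallest comodules}

\begin{lemma}\label{lem:small}
Let $1\ne\lambda\in\Lambda$ have degree zero. Then $\dim L(\lambda)\ge d^2-1$. Equality holds if and only if
\[
\lambda=\delta^ir_a\delta^jr_{d-a}\delta^{-1-i-j}\qquad\text{with } a\in\{1,d-1\},\quad j\in\{0,-1\},\quad i\in\ZZ.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lead}, the classes $[M(\mu)]$ span $K_0(\C)$. By (\textbf{R4}), the dimension of $L(\lambda)$ therefore depends only on $\lambda$ and the numbers $\dim R_a$. So we may assume that $A$ is the commutative polynomial ring. Restrict comodules along $H\to\mathcal O(\GL_d)$. Then $R_a$ becomes $\bigwedge^aV$.

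Let $\omega_a$ be the highest weight of $\bigwedge^aV$. Let $\wt$ be the homomorphism from $\Lambda$ to the weight lattice with $\wt(r_a)=\omega_a$. The highest weight of $M(\mu)$ is $\wt(\mu)$. By \eqref{eq:order}, $\mu<\lambda$ implies that $\wt(\mu)$ is strictly smaller than $\wt(\lambda)$ in the dominance order. By Lemma \ref{lem:lead}, $L(\lambda)$ therefore contains the irreducible $\GL_d$-module of highest weight $\wt(\lambda)$.

The weight $\wt(\lambda)$ is nonzero, dominant, and lies in the root lattice. Hence it dominates the highest root $\alpha=\omega_1+\omega_{d-1}-\omega_d$. Suppose that $\wt(\lambda)\ne\alpha$. Then the weights of $L(\lambda)$ include zero, the $d^2-d$ roots, and the Weyl orbit of $\wt(\lambda)$. This orbit has at least $d$ elements, so $\dim L(\lambda)>d^2$.

If $\wt(\lambda)=\alpha$, then $\lambda$ has the displayed form for some $a\in\{1,d-1\}$ and $i,j\in\ZZ$. By Lemma \ref{lem:two}, $\dim L(\lambda)$ is $d^2-1$ when $j\in\{0,-1\}$ and is $d^2$ otherwise.
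\end{proof}

Let $X$ be a comodule with coefficient matrix $v$. Then $\End(X)=X\otimes X^*$ is a comodule algebra, with coaction $x\mapsto vxv^{-1}$. By Lemma \ref{lem:two}, $\End(V)\cong R_1R_{d-1}\delta^{-1}$ satisfies the hypothesis of the next lemma.

\begin{lemma}\label{lem:algebra}
Let $E$ be an algebra in $\C_0$. Suppose that $E/\kk1$ is simple of dimension $d^2-1$ and that the inclusion $\kk1\subseteq E$ does not split in $\C_0$. Then $E\cong\End(X)$ as comodule algebras, where $X=\delta^iR_a$ for some $i\in\ZZ$ and $a\in\{1,d-1\}$.
\end{lemma}

\begin{proof}
We have $E/\kk1\cong L(\lambda)$ for a word $\lambda$ as in Lemma \ref{lem:small}, and $1<\lambda$. The top of $E$ is $L(\lambda)$, so $E$ is a quotient of $\Delta(\lambda)$ by (\textbf{R2}). By Lemma \ref{lem:two}, $\dim\Delta(\lambda)$ equals $d^2$ if $j=0$ and equals $d^2-1$ if $j=-1$. Hence $j=0$, and as comodules
\[
E\cong M(\lambda)=\delta^iR_aR_{d-a}\delta^{-1-i}\cong X\otimes X^*,\qquad X=\delta^iR_a.
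\]
After rescaling, we may assume that this isomorphism preserves the units. We use it to identify $E$ with $X\otimes X^*$.

Let $m$ be the multiplication of $\End(X)$ and let $m'$ be that of $E$. We have
\[
E\otimes E=M(\lambda\lambda),\qquad\lambda\lambda=\delta^ir_ar_{d-a}\delta^{-1}r_ar_{d-a}\delta^{-1-i}.
\]
There is exactly one lowering map out of $M(\lambda\lambda)$. It is the evaluation in the middle, which is $m$. Thus $\ker m=\Delta(\lambda\lambda)$. The top $L(\lambda\lambda)$ of this comodule is not a composition factor of $E$, so $m'$ vanishes on $\ker m$. Hence $m'=e\circ m$ for some linear map $e\colon E\to E$. Evaluating on $1\otimes x$ gives $e=\id$.
\end{proof}

\subsection{Recovering the Zhang twist class}

The $\ZZ$-algebra of $A$ is $\overline A=\bigoplus_{i,j}A_{j-i}$. Let $B=T(V')/(R')$ be another quadratic algebra. By a theorem of Sierra \cite{Sie}, building on \cite{Zha}, three conditions are equivalent: $B$ is isomorphic to a Zhang twist of $A$ by a twisting system, the graded module categories of $A$ and $B$ are equivalent, and $\overline A\cong\overline B$. Since both algebras are quadratic, the last condition says that there are linear isomorphisms $g_n\colon V\to V'$ such that
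\begin{equation}\label{eq:system}
(g_n\otimes g_{n+1})(R)=R'\qquad\text{for all }n\in\ZZ.
\end{equation}

\begin{thm}\label{thm:proj}
Let $A$ and $B$ be quantum polynomial rings in characteristic zero. The Hopf algebras $H_0=\uaut(A)_0$ and $H'_0=\uaut(B)_0$ are isomorphic if and only if $B$ is isomorphic to a Zhang twist of $A$ by a twisting system.
\end{thm}

\begin{proof}
Suppose first that \eqref{eq:system} holds. Then $A$ and $B$ have the same dimension. Apply Lemma \ref{lem:extend}(1) to the fiber functors $F_A$ and $F_B$ from the proof of Theorem \ref{thm:cocycles}. Their restrictions to $\C_0$ are monoidally isomorphic. These restrictions reconstruct $H_0$ and $H'_0$, so $H_0\cong H'_0$.

Conversely, let $\psi_0\colon H_0\to H'_0$ be a Hopf algebra isomorphism. By Lemma \ref{lem:small}, the smallest dimension of a nontrivial simple $H_0$-comodule is $d^2-1$. Hence $B$ also has dimension $d$. We construct the maps $g_n$ in three steps. Homomorphisms are applied to matrices entrywise.

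\smallskip
\textbf{Step 1: a sequence of isomorphisms.} Suppose that $n\ge0$ and that a Hopf algebra isomorphism $\psi_n\colon H_0\to H'_0$ is given. Through $\psi_n$, the algebra $\End(V)=M_d(\kk)$ becomes an $H'_0$-comodule algebra. By Lemma \ref{lem:algebra}, it is isomorphic to $\End(X_n)$, where
\[
X_n=\delta^{i_n}R'_{a_n},\qquad a_n\in\{1,d-1\}.
\]
By the Skolem--Noether theorem, this isomorphism is induced by a linear isomorphism $g_n\colon V\to X_n$. Let $v_n$ be the coefficient matrix of $X_n$ in the basis $g_n(e_j)$. Then
\begin{equation}\label{eq:star}
\psi_n(uxu^{-1})=v_nxv_n^{-1}\qquad\text{for all }x\in M_d(\kk).
\end{equation}

The entries of $u$ all have the same degree, and so do those of $v_n$. Hence conjugation by $u$ is an automorphism of $M_d(H_0)$, and conjugation by $v_n$ is an automorphism of $M_d(H'_0)$. The formula $y\mapsto v_n^{-1}\psi_n(uyu^{-1})v_n$ thus defines an algebra isomorphism $M_d(H_0)\to M_d(H'_0)$. By \eqref{eq:star}, it fixes $M_d(\kk)$ pointwise. It therefore restricts to an isomorphism $\psi_{n+1}\colon H_0\to H'_0$ between the centralizers of $M_d(\kk)$, and
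\begin{equation}\label{eq:shift}
\psi_n(uyu^{-1})=v_n\psi_{n+1}(y)v_n^{-1}\qquad\text{for all }y\in M_d(H_0).
\end{equation}

We check that $\psi_{n+1}$ respects the comultiplication $\Delta_H$. Put $u_{[1]}=(u_{ij}\otimes1)$ and $u_{[2]}=(1\otimes u_{ij})$, so that $\Delta_H(u)=u_{[1]}u_{[2]}$. Define $v_{[1]}$ and $v_{[2]}$ from $v_n$ in the same way, and put $w=v_{[1]}v_{[2]}$. For $h\in H_0$ we have
\[
\Delta_H(uhu^{-1})=u_{[1]}u_{[2]}\,\Delta_H(h)\,u_{[2]}^{-1}u_{[1]}^{-1}.
\]
Applying \eqref{eq:shift} in each tensor factor gives
\[
(\psi_n\otimes\psi_n)\,\Delta_H(uhu^{-1})=w\,\bigl((\psi_{n+1}\otimes\psi_{n+1})\Delta_H(h)\bigr)\,w^{-1}.
\]
Since $\psi_n$ is a coalgebra map, the left side also equals
\[
\Delta_{H'}\bigl(v_n\psi_{n+1}(h)v_n^{-1}\bigr)=w\,\Delta_{H'}(\psi_{n+1}(h))\,w^{-1}.
\]
So $\psi_{n+1}$ is a Hopf algebra isomorphism. By induction, we obtain $\psi_n$, $X_n$ and $g_n$ for all $n\ge0$.

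\smallskip
\textbf{Step 2: the relations are preserved.} The coefficient matrix of $V\otimes V$ is $U=u^{(1)}u^{(2)}$, where the superscripts refer to the two factors of $M_d(\kk)\otimes M_d(\kk)$. That of $X_n\otimes X_{n+1}$ is $U'=v_n^{(1)}v_{n+1}^{(2)}$. Combining \eqref{eq:shift} for $n$ with \eqref{eq:star} for $n+1$ gives
\[
\psi_n(UxU^{-1})=U'xU'^{-1}\qquad\text{for all }x\in M_d(\kk)\otimes M_d(\kk).
\]
Thus $g_n\otimes g_{n+1}$ induces an isomorphism of $H'_0$-comodule algebras $\End(V\otimes V)\to\End(X_n\otimes X_{n+1})$.

A subspace $W$ of a comodule $Y$ is a subcomodule if and only if $W\otimes Y^*$ is a subcomodule of $\End(Y)$. Indeed, $W$ is the image of $(W\otimes Y^*)\otimes Y$ under evaluation. It follows that $(g_n\otimes g_{n+1})(R)$ is a subcomodule of dimension $\binom d2$ in
\[
X_n\otimes X_{n+1}=\delta^{i_n}R'_{a_n}\delta^{i_{n+1}}R'_{a_{n+1}}.
\]
By Lemma \ref{lem:two}, this comodule has a proper nonzero subcomodule only in the following cases.
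\begin{center}
\begin{tabular}{c|c|c}
$(a_n,a_{n+1})$ & $i_{n+1}$ & dimension of the subcomodule\\ \hline\hline
$(1,1)$ & $0$ & $\binom d2$\\ \hline
$(d-1,d-1)$ & $-1$ & $\binom{d+1}2$\\ \hline
$(1,d-1)$ or $(d-1,1)$, with $d\ge3$ & $0$ & $1$\\ \hline
$(1,d-1)$ or $(d-1,1)$, with $d\ge3$ & $-1$ & $d^2-1$
\end{tabular}
\end{center}
Only the first row has the required dimension. Hence $a_n=a_{n+1}=1$ and $i_{n+1}=0$, and the subcomodule is $\delta^{i_n}R'$. We may therefore identify each $X_n$ with $V'$ as a vector space. Then \eqref{eq:system} holds for all $n\ge0$.

\smallskip
\textbf{Step 3: negative indices.} Suppose that $g_n$ is defined and satisfies \eqref{eq:system} for all $n\ge k$. Then $G=g_k\otimes\cdots\otimes g_{k+d-2}$ maps $R_{d-1}$ onto $R'_{d-1}$. Choose generators $s$ of $R_d$ and $s'$ of $R'_d$. They are nondegenerate tensors in $V\otimes R_{d-1}$ and $V'\otimes R'_{d-1}$. So there is a unique linear isomorphism $g_{k-1}\colon V\to V'$ with $(g_{k-1}\otimes G)(s)=s'$.

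The tensor $s$ is also nondegenerate in $R\otimes R_{d-2}$. Hence $R$ is spanned by the contractions of $s$ in its last $d-2$ factors. The same holds for $R'$ and $s'$. It follows that $(g_{k-1}\otimes g_k)(R)=R'$. By descending induction, \eqref{eq:system} holds for all $n\in\ZZ$.
\end{proof}

\begin{Ex}
For $q\in\kk^\times$, let $A_q=\kk\langle x,y\rangle/(yx-qxy)$. Each $A_q$ is a Zhang twist of $\kk[x,y]$, so the projective quantum groups $\uaut(A_q)_0$ are all isomorphic. The Hopf algebras $\uaut(A_q)$ are 2-cocycle twists of one another by \cite{H1}. By Corollary \ref{cor:torelli}, however, $\uaut(A_q)\cong\uaut(A_p)$ only when $p=q^{\pm1}$.
\end{Ex}

\end{document}
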